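\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[The bound for the $(\kappa,a)$-generalized Fourier kernel]
{A short proof of the sharp bound for the kernel of the
$(\kappa,a)$-generalized Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the kernel $B_{\kappa,a}$ of the
$(\kappa,a)$-generalized Fourier transform on $\mathbb{R}^d$ satisfies
$\|B_{\kappa,a}\|_{\infty}=1$ if $\frac2a\in\mathbb{N}$ and either $d=1$,
$\langle\kappa\rangle\ge\frac12$ or $d\ge2$, $\langle\kappa\rangle\ge0$.
The partial sums of the series for the kernel are obtained from those of the
classical plane wave expansion by two maps that do not increase the uniform
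norm. One is an average over a simplex. The other is Dunkl's intertwining
operator, which we estimate by a maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

The kernel $e^{-i\langle x,y\rangle}$ of the Fourier transform on
$\mathbb{R}^d$ has modulus one. For deformations of this transform the kernel
is usually known only as a series, and even its boundedness requires a proof.

Let $\Omega\subset\mathbb{R}^d$ be a root system with positive part $\Omega_+$
and reflections $\sigma_\alpha$, and let $\kappa\ge0$ be a function on $\Omega$
invariant under these reflections. The Dunkl operators are
\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in\Omega_+}\kappa(\alpha)\,\alpha_j\,
\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad j=1,\dots,d,
\]
and $\Delta_\kappa=\sum_jT_j^2$. For $a>0$ we write
\[
\langle\kappa\rangle=\sum_{\alpha\in\Omega_+}\kappa(\alpha),\qquad
\eta=\langle\kappa\rangle+\frac{d-2}{2},\qquad R=\frac2a,\qquad\lambda=R\eta,
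\]
and we always suppose that $\lambda>-1$. Ben Sa\"{\i}d, Kobayashi, and
{\O}rsted \cite{SKO12} introduced the $(\kappa,a)$-generalized Fourier transform
\[
\mathcal{F}_{\kappa,a}=\exp\Bigl(\frac{i\pi}{2}\,(\lambda+1)\Bigr)
\exp\Bigl(\frac{i\pi}{2a}\bigl(|x|^{2-a}\Delta_\kappa-|x|^a\bigr)\Bigr).
\]
It is unitary with respect to the measure
$d\mu_{\kappa,a}=c_{\kappa,a}|x|^{a-2}\prod_{\alpha\in\Omega}
|\langle\alpha,x\rangle|^{\kappa(\alpha)}\,dx$, normalized by
$\int e^{-|x|^a/a}\,d\mu_{\kappa,a}=1$, and it has the form
\[
\mathcal{F}_{\kappa,a}(f)(y)=\int_{\mathbb{R}^d}B_{\kappa,a}(x,y)f(x)\,
d\mu_{\kappa,a}(x),\qquad B_{\kappa,a}(0,y)=B_{\kappa,a}(x,0)=1.
\]
The choice $a=2$ gives the Dunkl transform, and $a=2$, $\kappa\equiv0$ gives
the Fourier transform.

We are concerned with the equality
\begin{equation}\label{eq1}
\|B_{\kappa,a}\|_\infty=\sup_{x,y\in\mathbb{R}^d}|B_{\kappa,a}(x,y)|=1,
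\end{equation}
which gives the Hausdorff--Young inequality with constant one. It has been
established

\smallbreak
\textbullet\ \ for $a=2$ by R\"osler \cite{Ro99};

\smallbreak
\textbullet\ \ for $a=1$, $\eta\ge0$ in \cite{SKO12,GIT16};

\smallbreak
\textbullet\ \ for $\frac2a\in\mathbb{N}$, $d=2$, $\kappa\equiv0$ by De Bie
\cite{DB13};

\smallbreak
\textbullet\ \ for $\frac2a\in\mathbb{N}$, $d\ge2$ by Constales, De Bie, and
Lian \cite[Theorem~9, Remark~3]{CBL18}.

\smallbreak
Gorbachev, Ivanov, and Tikhonov added the one-dimensional case and stated the
result as follows.

\begin{theorem}[{\cite[Theorem~1.1]{GIT23}}]\label{thm1}
Suppose $0<a\le1$ and $\frac2a\in\mathbb{N}$. Then \eqref{eq1} holds for $d=1$,
$\langle\kappa\rangle\ge\frac12$ and for $d\ge2$, $\langle\kappa\rangle\ge0$.
\end{theorem}

The known proofs for general $d$ first evaluate a series of Bessel functions
and Gegenbauer polynomials. In \cite{CBL18} the series is Laplace transformed
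term by term in an auxiliary variable and summed by means of the Poisson
kernel. The sum is then factored, and its inverse transform is estimated as a
convolution. The second proof in \cite{GIT23} starts from an expression for the
series through a Humbert function of several variables \cite{DD18,BL21,DD21}.
Both proofs end with R\"osler's theorem \cite{Ro99} on the positivity of the
intertwining operator $V_\kappa$.

Our aim is to prove Theorem~\ref{thm1} without evaluating the series. We show
that its partial sums are averages of partial sums of the classical expansion
of $e^{-iws}$. This follows by comparing coefficients in the generating
function of the Gegenbauer polynomials (Lemma~\ref{lem1}). The bound needed for
$V_\kappa$ comes directly from its definition (Lemma~\ref{lem2}). Thus no
Laplace transform, Humbert function, or representing measure of $V_\kappa$ is
used, and one argument serves for all dimensions and both parities of $R$.

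The closest earlier argument is that of Deleaval and Demni
\cite[Sects.~2.2, 2.3]{DD18}. They reduced the case $R=2$, and by iteration
$R=2^m$, to the plane wave expansion through an integral relation between
Gegenbauer polynomials, and they asked for a similar relation for other $R$.
Lemma~\ref{lem1} plays this role here, with a measure allowed to depend on the
point. The two identities behind it are not new: they were combined by Xu
\cite[Sect.~4.2]{Xu20}, see also \cite{Xu15}, to compute Poisson kernels for
dihedral groups. The statement of Lemma~\ref{lem2} is a form of R\"osler's
theorem. A short proof of that theorem, by a Markov chain and the Feynman--Kac
formula, was recently given by Jiang, Jing, Liu, and Wang \cite{JJLW26}. Like
them and \cite{RJ02}, we apply the Dunkl operator in the radial direction, but
we then need only the first derivative test at a maximum.

We also include a brief proof of the companion negative result.

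\begin{theorem}[{\cite[Theorem~1.2]{GIT23}}]\label{thm2}
We have $\|B_{\kappa,a}\|_\infty>1$ if

\smallbreak
\textup{(i)} \ $d=1$, $0<a\le1$, $\langle\kappa\rangle=\frac12-\frac a4$, or

\smallbreak
\textup{(ii)} \ $d\ge1$, $a\in(1,2)\cup(2,\infty)$, $\langle\kappa\rangle\ge0$.
\end{theorem}

Section~\ref{sec2} recalls the series for the kernel. Theorem~\ref{thm1} is
proved in Section~\ref{sec3}, and Theorem~\ref{thm2} in Section~\ref{sec4}.

\section{The series for the kernel}\label{sec2}

For $\gamma>0$ the Gegenbauer polynomials are defined by
\begin{equation}\label{eq2}
(1-2sr+r^2)^{-\gamma}=\sum_{n=0}^\infty C_n^\gamma(s)r^n,\qquad
s\in[-1,1],\quad 0\le r<1.
\end{equation}
Put $Z_n^\gamma=\frac{n+\gamma}{\gamma}\,C_n^\gamma$. For $\gamma=0$ we take the
limits $Z_0^0=1$ and $Z_n^0(\cos\theta)=2\cos n\theta$, $n\ge1$. With $J_\nu$
the Bessel function, put also
\[
A_\beta(w)=\Gamma(\lambda+1)\Bigl(\frac2w\Bigr)^{\lambda}e^{-i\pi\beta/2}
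J_{\lambda+\beta}(w),\qquad \beta\ge0,\quad w>0.
\]
For $\gamma,\lambda\ge0$ and $s\in[-1,1]$ there are the standard estimates
\begin{equation}\label{eq3}
|Z_n^\gamma(s)|\le c(\gamma)(n+1)^{2\gamma},\qquad
|A_\beta(w)|\le\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+\beta+1)}
\Bigl(\frac w2\Bigr)^{\beta}
\end{equation}
(see \cite[Theorem~7.33.1]{Sz75} and \cite[3.31]{Wa66}). Hence the series
\eqref{eq2} converges uniformly in $s$. So does Gegenbauer's plane wave
expansion \cite[11.5]{Wa66}
\begin{equation}\label{eq4}
e^{-iws}=\sum_{n=0}^\infty A_n(w)Z_n^\lambda(s),\qquad s\in[-1,1],\quad
\lambda\ge0,
\end{equation}
which for $\lambda=0$ is the Jacobi--Anger formula.

The intertwining operator $V_\kappa$ \cite{Du91} is the linear bijection of the
space of polynomials on $\mathbb{R}^d$ that preserves homogeneous polynomials
of each degree and satisfies
\[
V_\kappa1=1,\qquad T_jV_\kappa=V_\kappa\partial_j,\quad j=1,\dots,d.
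\]
For $x,y\ne0$ let $x'=x/|x|$, $y'=y/|y|$, and $w=\frac2a(|x||y|)^{a/2}$.
By \cite[Sects.~4, 5]{SKO12}, the kernel is
\begin{align}
B_{\kappa,a}(x,y)&=\sum_{j=0}^\infty A_{Rj}(w)\,
V_\kappa\bigl[Z_j^\eta(\langle x',{\cdot}\,\rangle)\bigr](y'),&&d\ge2,
\label{eq5}\\
B_{\kappa,a}(x,y)&=A_0(w)+x'y'A_R(w),&&d=1.\label{eq6}
\end{align}
Formula \eqref{eq5} is also valid for $d=1$, $\eta\ge0$. Indeed, in this case
\cite{Du91}
\[
V_\kappa f(y)=c\int_{-1}^1f(yt)(1+t)(1-t^2)^{\eta-1/2}\,dt .
\]
By orthogonality the terms of \eqref{eq5} with $j\ge2$ vanish. The other two
give \eqref{eq6}, since $Z_1^\eta(t)=2(\eta+1)t$ and
$V_\kappa[t](y)=y/(2\eta+2)$.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

The hypotheses of the theorem say exactly that $R\ge2$ is an integer and
$\eta\ge0$. We need two lemmas.

\begin{lemma}\label{lem1}
Let $R\ge2$ be an integer and $\eta\ge0$. For each $\tau\in[-1,1]$ there is a
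probability measure $\nu_\tau$ on $[-1,1]$ such that
\begin{equation}\label{eq7}
\int_{-1}^1Z_n^{R\eta}(s)\,d\nu_\tau(s)=
\begin{cases}Z_{n/R}^\eta(\tau),&R\mid n,\\0,&R\nmid n.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\cos\theta$ and $\theta_k=(\theta+2\pi k)/R$, $k=1,\dots,R$. If
$\eta=0$, place mass $1/R$ at each point $\cos\theta_k$. Then \eqref{eq7} is
the formula for the sum of the $n$th powers of the roots of unity.

Let $\eta>0$ and $0\le r<1$. Since
$\prod_k(1-re^{i\theta_k})=1-r^Re^{i\theta}$, the positive numbers
$p_k=1-2r\cos\theta_k+r^2$ have product $1-2\tau r^R+r^{2R}$. Multiply the
integrals $p_k^{-\eta}=\Gamma(\eta)^{-1}\int_0^\infty e^{-p_ku_k}u_k^{\eta-1}\,du_k$
and substitute $u=\rho t$, with $t$ in the simplex
$S=\{t_k\ge0,\ \sum_kt_k=1\}$. Integration in $\rho$ gives
\[
\prod_{k=1}^Rp_k^{-\eta}=\int_S\Bigl(\sum_{k=1}^Rt_kp_k\Bigr)^{-R\eta}dm(t),
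\qquad dm(t)=\frac{\Gamma(R\eta)}{\Gamma(\eta)^R}\prod_{k=1}^Rt_k^{\eta-1}\,
dt_1\cdots dt_{R-1}.
\]
Here $\sum_kt_kp_k=1-2sr+r^2$ with $s=\sum_kt_k\cos\theta_k\in[-1,1]$. If
$\nu_\tau$ is the image of $m$ under $t\mapsto s$, we therefore have
\[
(1-2\tau r^R+r^{2R})^{-\eta}=\int_{-1}^1(1-2sr+r^2)^{-R\eta}\,d\nu_\tau(s).
\]
Taking $r=0$ shows that $\nu_\tau$ has mass one. To get \eqref{eq7}, expand
both sides by \eqref{eq2}, compare the coefficients of $r^n$, and multiply by
$\frac{n+R\eta}{R\eta}=\frac{n/R+\eta}{\eta}$.
\end{proof}

\begin{lemma}\label{lem2}
For every complex polynomial $f$ on $\mathbb{R}^d$,
\[
\max_{|x|\le1}|V_\kappa f(x)|\le\max_{|x|\le1}|f(x)|.
\]
\end{lemma}

\begin{proof}
Consider the polynomial $u(x,z)=\re V_\kappa[f(\,\cdot+z)](x)$. By the
definition of $V_\kappa$, we have $u(0,z)=\re f(z)$ and
$T_ju=\partial u/\partial z_j$, where $T_j$ acts in $x$. Multiplying by $x_j$
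and summing over $j$, we obtain
\begin{equation}\label{eq8}
\langle x,\nabla_xu-\nabla_zu\rangle+\sum_{\alpha\in\Omega_+}\kappa(\alpha)
\bigl(u(x,z)-u(\sigma_\alpha x,z)\bigr)=0.
\end{equation}

Let $\varepsilon>0$, and let $(x,z)$ maximize $u(x,z)-\varepsilon|x|$ on the
compact set $D=\{|x|+|z|\le1\}$. The points $(\sigma_\alpha x,z)$ belong to
$D$, so the sum in \eqref{eq8} is nonnegative. The points $((1-t)x,z+tx)$,
$0\le t\le1$, also belong to $D$, and differentiation at $t=0$ gives
$\langle x,\nabla_xu-\nabla_zu\rangle\ge\varepsilon|x|$. Hence \eqref{eq8}
forces $x=0$, and the maximum is at most $\max_{|z|\le1}|f(z)|$.

Letting $\varepsilon\to0$, we find that
$\re V_\kappa f(x)=u(x,0)\le\max_{|z|\le1}|f(z)|$ for all $|x|\le1$. It remains
to replace $f$ by $e^{i\varphi}f$ with arbitrary $\varphi\in\mathbb{R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $B_{\kappa,a}(x,y)=1$ if $x=0$ or $y=0$, we fix $x,y\ne0$. Consider the
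polynomials
\[
E_N(s)=\sum_{n=0}^{RN}A_n(w)Z_n^{R\eta}(s),\qquad
\Psi_N(\tau)=\sum_{j=0}^NA_{Rj}(w)Z_j^\eta(\tau).
\]
By Lemma~\ref{lem1}, $\Psi_N(\tau)=\int E_N\,d\nu_\tau$. Together with
Lemma~\ref{lem2}, this yields
\[
\bigl|V_\kappa\bigl[\Psi_N(\langle x',{\cdot}\,\rangle)\bigr](y')\bigr|
\le\max_{[-1,1]}|\Psi_N|\le\max_{[-1,1]}|E_N|.
\]
As $N\to\infty$, the left-hand side tends to $|B_{\kappa,a}(x,y)|$ by
\eqref{eq5}. The right-hand side tends to $1$, because $E_N(s)\to e^{-iws}$
uniformly by \eqref{eq4}.
\end{proof}

\begin{remark}
The limit of $\Psi_N(\tau)$ is $\int e^{-iws}\,d\nu_\tau(s)$. So the proof also
recovers the simplex representation of this function and its positive
definiteness in $w$, obtained in \cite[Sect.~4.2]{GIT23}.
\end{remark}

\section{Parameters for which the bound fails}\label{sec4}

In this section $R=2/a$ need not be an integer. For case (ii) we repeat the
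argument of \cite{GIT23}. For case (i) we use Sonin's classical monotonicity
argument \cite[7.31]{Sz75}, which avoids both a division into subcases and the
theorem on common zeros of Bessel functions used in \cite{GIT23}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Here $\lambda=-1/2$. By \eqref{eq6},
\[
\|B_{\kappa,a}\|_\infty\ge\max_\pm|A_0(w)\pm A_R(w)|\ge|A_R(w)|=|h(w)|,\qquad
h(w)=\sqrt{\pi w/2}\,J_{R-1/2}(w).
\]
We have $h''+qh=0$ with $q(w)=1-R(R-1)/w^2$. Since $R>1$, both $q$ and $q'$
are positive for large $w$. For such $w$ the function $F=h^2+(h')^2/q$ is
strictly decreasing, because $F'=-q'(h')^2/q^2$. The asymptotics
$h=\cos(w-\pi R/2)+o(1)$ and $h'=-\sin(w-\pi R/2)+o(1)$ \cite[7.21]{Wa66} show
that $F\to1$ and that $h'$ has arbitrarily large zeros. At these zeros
$h^2=F>1$.

\smallbreak
(ii) Now $0<R<2$ and $\cos(\pi R/2)\ne0$. Let $b(x',y')$ be the coefficient of
$A_R(w)$ in \eqref{eq5} or \eqref{eq6}, that is,
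$2(\eta+1)V_\kappa[\langle x',{\cdot}\,\rangle](y')$ for $d\ge2$ and $x'y'$ for
$d=1$. It is real and odd in $x'$, and it is not identically zero since
$V_\kappa$ is injective. Fix $x',y'$ with $b\cos(\pi R/2)>0$. For $d\ge2$, the
terms of \eqref{eq5} with $j\ge2$ contribute $O(w^{2R})$ as $w\to0$, by
\eqref{eq3} and Lemma~\ref{lem2}. The power series of the Bessel function then
gives, for every $d\ge1$,
\[
\re B_{\kappa,a}(x,y)=1+\frac{\Gamma(\lambda+1)\,b\cos(\pi R/2)}
{\Gamma(\lambda+R+1)}\Bigl(\frac w2\Bigr)^R+O(w^2)+O(w^{2R}).
\]
This exceeds $1$ for small $w>0$.
\end{proof}

\end{document}
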